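# A short proof of well-posedness and of the vanishing-noise limit for the Navier–Stokes equations under location uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Hug and Mémin proved that the Navier–Stokes equations under location uncertainty have martingale solutions in dimensions 2 and 3. They also proved that these solutions are unique, continuous and probabilistically strong in dimension 2, and that they converge to Navier–Stokes solutions as the noise vanishes. We prove the whole theorem with one energy computation, carried out in finite dimensions, and one elementary compactness lemma. The proof uses no Skorokhod or martingale representation, no compact embedding theorem for spaces of paths, no infinite-dimensional Itô formula, and no Yamada–Watanabe or Gyöngy–Krylov theorem. It also gives the rate $O(\varepsilon)$ in dimension 2, and in dimension 3 as long as a strong Navier–Stokes solution exists.

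## 1. The theorem

**Spaces.** Let $\mathcal O\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain, and let $T>0$ and $\nu=1/R_e>0$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields, and let $P$ be the Leray projection.

We write $(\cdot,\cdot)$ and $|\cdot|$ for the product and norm of $L^2$, $\|x\|=|\nabla x|$ for the norm of $V$, $\|\cdot\|_*$ for the norm of $V'$, and $\langle\cdot,\cdot\rangle$ for the duality. For a sequence $g=(g^k)$ in $L^2$, put $|g|^2=\sum_k|g^k|^2$.

Let $(e_i)_{i\ge1}$ be an orthonormal basis of $H$ with $-P\Delta e_i=\lambda_ie_i$, $e_i\in V$ and $0<\lambda_i\uparrow\infty$. The $e_i$ are smooth up to the boundary [17]. The squared norms of $V$, $H$ and $V'$ are $\sum_i\lambda_i^s\langle x,e_i\rangle^2$ with $s=1,0,-1$. Thus $P_nx=\sum_{i\le n}\langle x,e_i\rangle e_i$ is an orthogonal projection in all three spaces. Its range is denoted by $H_n$.

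For a path $x$, put
$$\mathcal E_t(x)=\sup_{s\le t}|x(s)|^2+\int_0^t\|x\|^2ds,\qquad \mathcal E=\mathcal E_T .$$
We use two separable Banach spaces:
$$X=C([0,T];V')\cap L^2(0,T;H),\qquad \|x\|_X^2=\sup_t\|x(t)\|_*^2+\int_0^T|x|^2dt,$$
$$Y=C([0,T];H)\cap L^2(0,T;V),\qquad \|x\|_Y^2=\mathcal E(x).$$

**Noise.** Fix an orthonormal basis $(\xi_k)$ of $L^2(\mathcal O;\mathbb R^d)$. A cylindrical Wiener process is then a sequence $W=(\beta^k)$ of independent Brownian motions. The noise of [1] is $\sigma_t\,dW=\sum_k\phi_k(t)\,d\beta^k$, where the fields $\phi_k(t)=\sigma_t\xi_k\in V$ are deterministic and measurable in $t$. Put $a=\sum_k\phi_k\phi_k^{\mathsf T}$ and $u_{\rm S}=\frac12\nabla\cdot a$. The hypotheses of [1] are
$$\sup_t\sum_k\|\phi_k(t)\|_{H^3}^2<\infty,\quad u_{\rm S}\in L^\infty_tH^3,\quad \partial_tu_{\rm S}\in L^\infty_tH,\quad a\nabla u_{\rm S}\in L^\infty_tV. \tag{H}$$

**Equation.** Fix $v_0\in H$. The equation of [1] is
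$$dv+\mathcal A_\varepsilon(v)\,dt=G_\varepsilon(v)\,dW:=\sum_kG^k_\varepsilon(v)\,d\beta^k,\qquad v(0)=v_0 .$$
We suppress the time variable in the coefficients. For $x,z\in V$, they are given by
$$\langle\mathcal A_\varepsilon(x),z\rangle=\nu(\nabla x,\nabla z)+(x\cdot\nabla x,z)+\frac{\varepsilon^2}2\sum_k(\phi_k\cdot\nabla x,\phi_k\cdot\nabla z)+\varepsilon^2(x\cdot\nabla u_{\rm S}+f_\varepsilon,z),$$
$$G^k_\varepsilon(x)=\varepsilon P(h^k_\varepsilon-\phi_k\cdot\nabla x),$$
where
$$f_\varepsilon=\partial_tu_{\rm S}-\nu\Delta u_{\rm S}-\tfrac{\varepsilon^2}2\nabla\cdot(a\nabla u_{\rm S}),\qquad h_\varepsilon^k=\nu\Delta\phi_k-\varepsilon^2\phi_k\cdot\nabla u_{\rm S}.$$

A *(martingale) solution* consists of a stochastic basis, a Wiener process $W$ on it, and a progressively measurable process
$$v\in L^2(\Omega;L^\infty(0,T;H))\cap L^2(\Omega\times(0,T);V)$$
such that almost surely, for all $i$ and $t$,
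$$(v(t)-v_0,e_i)+\int_0^t\langle\mathcal A_\varepsilon(v),e_i\rangle\,ds=\sum_k\int_0^t(G_\varepsilon^k(v),e_i)\,d\beta^k. \tag{1}$$
By the bound (5) below, this is equivalent to the integral equation in $V'$. Hence the paths lie in $X$. Since the coordinates are continuous, the essential supremum of $|v|$ equals its supremum, so $\mathbb E\,\mathcal E(v)<\infty$.

A *weak Navier–Stokes solution* is a deterministic solution with $\varepsilon=0$.

Fix an arbitrary $\varepsilon_0>0$ and let $\varepsilon\in[0,\varepsilon_0]$. Constants $C$ depend only on $\mathcal O,T,\nu,|v_0|,\varepsilon_0$ and the bounds in (H). Any further dependence is shown by a subscript. Put $q=2$ if $d=2$ and $q=4$ if $d=3$.

**Theorem.** *Assume* (H).

**(a)** *For each $\varepsilon$ there is a solution $v^\varepsilon$ with $\mathbb E\,\mathcal E(v^\varepsilon)^2\le C$.*

**(b)** *Let $\varepsilon_j\to0$, and let $v^{\varepsilon_j}$ be solutions with $\sup_j\mathbb E\,\mathcal E(v^{\varepsilon_j})<\infty$, for instance those of* (a)*. Their laws are relatively compact on $X$, and every limit law is carried by weak Navier–Stokes solutions.*

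**(c)** *Let $d=2$. For every stochastic basis and Wiener process $W$ there is exactly one solution. It belongs to $L^2(\Omega;C([0,T];H))$, it is adapted to the augmented filtration of $W$, and its law does not depend on the basis. There is exactly one weak Navier–Stokes solution.*

**(d)** *Let $u\in L^q(0,T;V)$ be a weak Navier–Stokes solution; this integrability is automatic if $d=2$. Let $v^\varepsilon$ be any solution if $d=2$, and the solution constructed in* (a) *if $d=3$. Then*
$$\mathbb E\,\mathcal E(v^\varepsilon-u)^2\le C_u\,\varepsilon^4 .$$

This contains Theorem 3.1 of [1]. There, (b) is proved for the constructed solutions, in the space $L^2(0,T;H)\cap C([0,T];D(A^{-3/2}))$, where $A$ is the Stokes operator. The space $X$ embeds continuously in that space. A subsequence that converges in law there has a further subsequence that converges in law in $X$, so (b) identifies its limit. The two-dimensional convergence statement of [1] is $\mathbb E\,\mathcal E(v^\varepsilon-u)\to0$, which follows from (d).

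## 2. Previous work and what is new

The theorem is due to Debussche, Hug and Mémin [1], apart from the stronger topology in (b) and the quantitative form of (d). Their proof follows Flandoli–Gatarek [2] and Debussche–Glatt-Holtz–Temam [3]. They have since derived a variant of the equation from fast random advection [4]. Navier–Stokes equations with transport noise go back to [5, 6].

Several other methods treat existence or uniqueness for equations of this type.

- Goodair [7] gives a general framework for transport noise in two and three dimensions. It uses tightness, Skorokhod's representation, an infinite-dimensional energy identity and the Yamada–Watanabe theorem. Röckner–Shang–Zhang [8] follow a related plan for locally monotone coefficients.
- In two dimensions compactness can be avoided, by Breckner's direct Galerkin argument [9], by local monotonicity [10, 11], or by the critical variational theory of Agresti–Veraar [12]. These methods rest on the Itô formula in a Gelfand triple, and they do not give global weak solutions in three dimensions.
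- Capiński and Cutland [13] obtain short existence proofs using nonstandard analysis.

**The contribution of this paper is the proof.** Lemma 1 bounds the distance from the Galerkin solution $v_m$ to any process $y$ that solves the Galerkin system up to a defect. Three choices of $y$ replace all the energy computations in [1].

| Step | In [1] | Here |
|---|---|---|
| Moment bounds | Itô formula for $p$-th powers | Lemma 1 with $y=0$ |
| Tightness | Two fractional Sobolev embeddings | Scalar coordinates and a tail bound |
| Limit equation | Skorokhod representation and a convergence lemma from [3] | Itô isometry and Fatou's lemma for laws |
| 2D uniqueness | Weighted Itô formula in $H$ | Lemma 1 with $y=P_nv$ |
| 2D continuity | Auxiliary linear SPDE | The same application |
| 2D strong solutions | Gyöngy–Krylov lemma | The same application |
| 2D limit $\varepsilon\to0$ | A further Itô computation | Lemma 1 with $y=P_mu$ |

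The main observation concerns an arbitrary solution $v$. Its projection $P_nv$ solves *every* Galerkin system of order $m\ge n$ with the *same* defect. In dimension 2 this defect is small. So the mere existence of $v$ forces $(v_m)$ to be Cauchy in $Y$, with limit $v$. Uniqueness, continuity and adaptedness to the noise follow together. I do not know of an earlier use of this observation.

Several ideas are borrowed. Comparing $v_n$ with $P_nv$ is Breckner's device [9], and "stability and consistency imply convergence" is the Lax principle of numerical analysis. Compactness through Fourier coefficients goes back to Hopf [14]. Regularising the integrand in time, in order to pass to the limit in a stochastic integral, goes back to Skorokhod [15]; see also [3]. Working with laws on path space is the viewpoint of Stroock and Varadhan [16].

**Tools.** Besides the Stokes basis, we use only the following textbook facts [17, 18, 19].

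1. The embedding $H^3\subset W^{1,\infty}$, and Ladyzhenskaya's inequality $\|x\|_{L^4}^2\le C|x|^{2-d/2}\|x\|^{d/2}$ for $x\in V$.
2. Itô calculus and locally Lipschitz stochastic differential equations for processes with values in a finite-dimensional space.
3. Kolmogorov's criterion: continuous real processes with a common initial value and a common bound $\mathbb E|z(t)-z(s)|^4\le C|t-s|^2$ form a tight family in $C[0,T]$.
4. Prokhorov's theorem: a tight family of laws on a Polish space is relatively compact.
5. Fatou's lemma for laws: if $\mu_m\to\mu$ weakly and $\Phi\ge0$ is lower semicontinuous, then $\int\Phi\,d\mu\le\liminf\int\Phi\,d\mu_m$. If $\Phi$ is continuous and $\sup_m\int\Phi^2d\mu_m<\infty$, then $\int\Phi\,d\mu_m\to\int\Phi\,d\mu$.

## 3. The coefficients

We drop the index $\varepsilon$ when it is fixed. By (H), for almost every $t$,
$$\sum_k\|\phi_k\|_{W^{1,\infty}}^2+\|a\|_{W^{1,\infty}}+\|\nabla u_{\rm S}\|_{L^\infty}+|f|+|h|\le C .$$

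Let $x,y\in V$ and $w=x-y$. Since $\phi_k$ is divergence free,
$$(G^k(x)-G^k(y),w)=0,\qquad |G(x)-G(y)|^2\le\varepsilon^2\sum_k|\phi_k\cdot\nabla w|^2\le C\|w\|^2. \tag{2}$$
The middle sum in (2) also occurs in $2\langle\mathcal A(x)-\mathcal A(y),w\rangle$, and $(x\cdot\nabla w,w)=0$. Therefore
$$\begin{aligned}2\langle\mathcal A(x)-\mathcal A(y),w\rangle-|G(x)-G(y)|^2&\ge2\nu\|w\|^2+2(w\cdot\nabla y,w)-C|w|^2\\&\ge\nu\|w\|^2-C(1+\|y\|^q)|w|^2 .\end{aligned} \tag{3}$$
The last step uses $|(w\cdot\nabla y,w)|\le C\|y\|\,|w|^{2-d/2}\|w\|^{d/2}$ and Young's inequality with exponents $q$ and $4/d$.

The maps $\mathcal A:V\to V'$ and $G:V\to\ell^2(H)$ are continuous. The definitions, together with $\|\mathcal A_0(x)\|_*\le\nu\|x\|+\|x\|_{L^4}^2$, give
$$\|\mathcal A_\varepsilon(x)-\mathcal A_0(x)\|_*^2+|G_\varepsilon(x)|^2\le C\varepsilon^2(1+\|x\|^2), \tag{4}$$
$$\|\mathcal A_\varepsilon(x)\|_*^2+|G_\varepsilon(x)|^2\le C(1+|x|^2)(1+\|x\|^q). \tag{5}$$

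Finally, integrating by parts, we write the integrands of (1) as
$$\begin{aligned}\alpha_i^\varepsilon(x)&=\nu\lambda_i(x,e_i)-(x\cdot\nabla e_i,x)-\tfrac{\varepsilon^2}2\big(x,\nabla\cdot(a\nabla e_i)\big)+\varepsilon^2(x\cdot\nabla u_{\rm S}+f,e_i),\\ \gamma_i^\varepsilon(x)&=\varepsilon\big((h^k,e_i)+(x,\phi_k\cdot\nabla e_i)\big)_{k}\in\ell^2 .\end{aligned} \tag{6}$$
These expressions make sense for $x\in H$. They are polynomials on $H$ of degree at most two and one, with coefficients bounded by $C_i$ uniformly in $t$ and $\varepsilon$. They therefore define continuous maps from $L^2(0,T;H)$ to $L^1(0,T)$ and to $L^2(0,T;\ell^2)$, respectively. In particular the left side of (1),
$$R^\varepsilon_{i,t}(x)=\langle x(t)-v_0,e_i\rangle+\int_0^t\alpha_i^\varepsilon(x(s))\,ds,$$
is a continuous function of $x\in X$.

## 4. The stability estimate

The Galerkin system in $H_m$ is
$$dv_m+P_m\mathcal A(v_m)\,dt=P_mG(v_m)\,dW,\qquad v_m(0)=P_mv_0 .$$
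The convective term is locally Lipschitz and orthogonal to $v_m$. All other terms are affine with bounded coefficients. So the system has a unique global solution. It is adapted to the augmented filtration of $W$, and it is the same measurable function of $W$ on every basis. It satisfies (1) for $i\le m$.

**Lemma 1.** *Let $y$ be an Itô process in $H_m$ with*
$$dy+P_m(\mathcal A(y)+r)\,dt=P_m(G(y)+\rho)\,dW, \tag{7}$$
*where the defects $r$ and $\rho$ are progressively measurable with values in $V'$ and $\ell^2(H)$. Let $\tau\le T$ be a stopping time, and let $K,\delta$ be constants such that almost surely*
$$\int_0^\tau\|y\|^q\,dt\le K,\qquad |P_mv_0-y(0)|^2+\int_0^\tau\big(\|r\|_*^2+|\rho|^2\big)dt\le\delta .$$
*Then $\mathbb E\,\mathcal E_\tau(v_m-y)^2\le C_K\,\delta^2$, with $C_K$ independent of $m$.*

*Proof.* Put $w=v_m-y$ and $\Gamma=G(v_m)-G(y)$. Itô's formula in $H_m$ gives
$$d|w|^2=\Big(-2\langle\mathcal A(v_m)-\mathcal A(y),w\rangle+2\langle r,w\rangle+|P_m(\Gamma-\rho)|^2\Big)dt+dM .$$
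By (2), the transport noise drops out of the martingale, so $dM=-2\sum_k(\rho^k,w)\,d\beta^k$. Also by (2),
$$|P_m(\Gamma-\rho)|^2\le|\Gamma|^2+C\|w\|\,|\rho|+|\rho|^2 .$$
Hence (3) and Young's inequality give
$$d|w|^2+\tfrac\nu2\|w\|^2dt\le C(1+\|y\|^q)|w|^2dt+C\big(\|r\|_*^2+|\rho|^2\big)dt+dM .$$
Gronwall's lemma, applied path by path, yields
$$\mathcal E_\tau(w)\le C_K\Big(\delta+\sup_{t\le\tau}|M_t|\Big).$$

The quadratic variation of $M$ at time $\tau$ is at most $4\delta\,\mathcal E_\tau(w)$. By Doob's $L^2$ inequality, $Z=\mathbb E\,\mathcal E_\tau(w)^2$ therefore satisfies
$$Z\le C_K(\delta^2+\delta\sqrt Z).$$
This proves the claim if $Z<\infty$. In general, replace $\tau$ by $\tau\wedge\inf\{t:\mathcal E_t(w)\ge L\}$ and let $L\to\infty$. ∎

Take $y=0$, $r=-\mathcal A(0)$, $\rho=-G(0)$ and $\tau=T$. We obtain the a priori bound
$$\mathbb E\,\mathcal E(v_m)^2\le C\qquad\text{for all $m$ and $\varepsilon$.} \tag{8}$$

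## 5. Compactness: proofs of (a) and (b)

For $x\in X$, the series for the norms give
$$\mathcal E(x)=\sup_n\mathcal E(P_nx)\in[0,\infty],\qquad \|x-P_nx\|_X^2\le\lambda_n^{-1}\mathcal E(x). \tag{9}$$
The first identity shows that $\mathcal E$ is lower semicontinuous on $X$.

**Lemma 2.** *Any family of solutions or Galerkin solutions on which $\mathbb E\,\mathcal E$ is bounded is tight in $X$. The parameters $\varepsilon$, $m$ and the basis may vary within the family.*

*Proof.* Given $\eta>0$, choose $L$ such that $\mathbb P(\mathcal E(v)>L)\le\eta$ for every member $v$.

Each coordinate $(v,e_i)$ either vanishes identically or satisfies (1). In the second case, on the event $\{\mathcal E(v)\le L\}$ it coincides almost surely with
$$z_i(t)=(v_0,e_i)+\int_0^t\mathbf 1_{\{|v|^2\le L\}}\big(-\alpha_i(v)\,ds+\gamma_i(v)\,dW\big).$$
These integrands are bounded, by (6), so $\mathbb E|z_i(t)-z_i(s)|^4\le C_{i,L}|t-s|^2$. Kolmogorov's criterion gives compact sets $\mathcal K_i\subset C[0,T]$, which we take to contain $0$, such that $\mathbb P(z_i\notin\mathcal K_i)\le2^{-i}\eta$ for the whole family. So with probability at least $1-2\eta$, the path $v$ lies in
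$$\mathcal K=\{x\in X:\ \mathcal E(x)\le L,\ \langle x,e_i\rangle\in\mathcal K_i\text{ for all }i\}.$$

Each set $P_n\mathcal K$ is relatively compact in $X$. By (9), $\mathcal K$ lies within distance $(L/\lambda_n)^{1/2}$ of it. Hence $\mathcal K$ is totally bounded, and its closure is compact. ∎

**Proof of (a).** Let $Q_m$ be the law of $(v_m,W)$ on the Polish space $\Omega=X\times C[0,T]^{\mathbb N}$. By (8) and Lemma 2, a subsequence converges weakly to a law $Q$. We show that the coordinate process $(v,W)$ on $(\Omega,Q)$ is a solution, for the usual augmentation of its natural filtration.

Fatou's lemma for laws gives $\mathbb E_Q\,\mathcal E(v)^2\le C$. Thus $v$ is almost surely $H$-valued. It is progressively measurable because its coordinates are continuous and adapted.

Under each $Q_m$, the process $W$ has the Wiener law, and its increments after any time $s$ are independent of $(v,W)|_{[0,s]}$. Both properties are identities between expectations of bounded continuous functions, so they hold under $Q$. Hence $W$ is a Wiener process for our filtration.

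It remains to prove (1). Fix $i$ and $t$, and put
$$R=R^\varepsilon_{i,t}(v),\qquad g=\mathbf 1_{[0,t]}\,\gamma_i^\varepsilon(v)\in\mathcal H:=L^2(0,T;\ell^2).$$
Both are continuous functions on $\Omega$, and $\|g\|_{\mathcal H}^2\le C_i(1+\mathcal E(v))$. We must show that $R=\int_0^Tg\,dW$ under $Q$.

Divide $[0,T]$ into $N$ equal intervals, and define an operator $\Pi_N$ on $\mathcal H$ as follows. It deletes the components with $k>N$. It replaces each other component, on each interval, by its mean over the preceding interval, and by $0$ on the first interval. Then $\|\Pi_N\|\le1$. Moreover $\Pi_N\to I$ strongly, as one checks on continuous functions with finitely many nonzero components.

The integrand $\Pi_Ng$ is an adapted step process. Its stochastic integral
$$J_N=\int_0^T\Pi_Ng\,dW$$
is a finite sum of means of $g$ multiplied by increments of $W$. So $J_N$ is a continuous function on $\Omega$, defined without reference to a measure.

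For $m\ge i$, the Galerkin solution satisfies (1), and the Itô isometry gives
$$\mathbb E_{Q_m}|R-J_N|^2=\mathbb E_{Q_m}\|g-\Pi_Ng\|_{\mathcal H}^2 .$$
Both integrands are continuous and nonnegative, and the one on the right has bounded second moments by (8). Letting $m\to\infty$ along the subsequence, and then using the isometry under $Q$, we get
$$\mathbb E_Q|R-J_N|^2\le\mathbb E_Q\|g-\Pi_Ng\|_{\mathcal H}^2=\mathbb E_Q\Big|\int_0^Tg\,dW-J_N\Big|^2 .$$
The middle term tends to $0$ as $N\to\infty$, by dominated convergence. So $J_N$ converges in $L^2(Q)$ both to $R$ and to $\int_0^Tg\,dW$.

This proves (1) almost surely for all $i$ and all rational $t$. By continuity it holds for all $t$. ∎

**Proof of (b).** Relative compactness follows from Lemma 2. By (1),
$$R^0_{i,t}(v^\varepsilon)=\int_0^t\langle\mathcal A_0(v^\varepsilon)-\mathcal A_\varepsilon(v^\varepsilon),e_i\rangle\,ds+\int_0^t\gamma^\varepsilon_i(v^\varepsilon)\,dW .$$
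Hence (4) and the isometry give
$$\mathbb E|R^0_{i,t}(v^\varepsilon)|^2\le C_i\,\varepsilon^2\big(1+\mathbb E\,\mathcal E(v^\varepsilon)\big).$$

Let $\mu$ be a limit law. Fatou's lemma for laws gives $\int\mathcal E\,d\mu<\infty$ and $\int|R^0_{i,t}|^2d\mu=0$. So $\mu$-almost every $x$ satisfies $\mathcal E(x)<\infty$ and $R^0_{i,t}(x)=0$ for all $i$ and all rational $t$, hence for all $t$. Such an $x$ is a weak Navier–Stokes solution. ∎

## 6. Consistency: proofs of (c) and (d)

Let $v$ be any solution whose paths lie in $L^q(0,T;V)$. If $d=2$, this is no restriction. For $m\ge n$ we have $P_mP_n=P_n$, so (1) shows that $y=P_nv$ satisfies (7) with the defects
$$r_n=P_n\mathcal A(v)-\mathcal A(P_nv),\qquad \rho_n=P_nG(v)-G(P_nv).$$
*These defects do not depend on $m$.* Also $|P_mv_0-y(0)|\le|v_0-P_nv_0|$. Put
$$D_n(t)=|v_0-P_nv_0|^2+\int_0^t\big(\|r_n\|_*^2+|\rho_n|^2\big)ds .$$

The integrand tends to $0$ at almost every time, because $P_n\to I$ strongly in $V$, $H$ and $V'$, and $\mathcal A$ and $G$ are continuous on $V$. By (5) it is bounded by $C(1+|v|^2)(1+\|v\|^q)$, which is almost surely integrable in time. Dominated convergence gives
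$$D_n(T)\to0\quad\text{almost surely.} \tag{10}$$

**Proof of (c).** Let $d=2$. Let $v$ be any solution, and let $v_m$ be the Galerkin solutions driven by the same $W$.

Fix $K,\delta,\eta>0$, and take $n$ so large that $D_n(0)<\delta$. Let $\tau$ be the first time at which $\int_0^t\|v\|^2ds$ reaches $K$ or $D_n(t)$ reaches $\delta$, with $\tau=T$ if neither happens. Lemma 1 and Chebyshev's inequality give
$$\sup_{m\ge n}\mathbb P\big(\mathcal E(v_m-P_nv)>\eta\big)\le\mathbb P\big(\mathcal E(v)\ge K\big)+\mathbb P\big(D_n(T)\ge\delta\big)+C_K\,\delta^2\eta^{-2}.$$
Let $n\to\infty$ using (10), then $\delta\to0$, then $K\to\infty$. We obtain
$$\lim_{n\to\infty}\ \sup_{m\ge n}\mathbb P\big(\|v_m-P_nv\|_Y^2>\eta\big)=0 .$$

By the triangle inequality, $(v_m)$ is Cauchy in probability in $Y$, so it has a limit there. Taking $m=n$ shows that $P_nv$ has the same limit. This limit therefore has the same coordinates as $v$. Hence
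$$v\in Y\ \text{ almost surely},\qquad v_m\to v\ \text{ in probability in }Y. \tag{11}$$

Since $\mathbb E\,\mathcal E(v)<\infty$, we get $v\in L^2(\Omega;C([0,T];H))$. The $v_m$ are fixed adapted functions of $W$ alone. So (11) also gives pathwise uniqueness, uniqueness in law, and adaptedness to the augmented filtration of $W$.

Now take an arbitrary basis and Wiener process. Being Cauchy in probability depends only on the laws of the pairs $(v_m,v_n)$, which are the same on every basis. The property holds on the basis provided by (a), so it holds on the given one. Let $v$ be the limit in $Y$. It is continuous and adapted, and $\mathbb E\,\mathcal E(v)^2\le C$ by (8). By the continuity of the maps (6), both sides of (1) pass to the limit in probability. So $v$ is a solution.

For $\varepsilon=0$ the $v_m$ are deterministic. Their limit is then the unique weak Navier–Stokes solution. ∎

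**Proof of (d).** Regard $u$ as a solution with parameter $0$, and let $r_m$ and $D_m$ be the corresponding deterministic quantities defined above. For the parameter $\varepsilon$, the path $y=P_mu$ satisfies (7) with
$$r=r_m+\mathcal A_0(y)-\mathcal A_\varepsilon(y),\qquad \rho=-G_\varepsilon(y).$$
By (4), Lemma 1 applies with $\tau=T$, $K=\int_0^T\|u\|^qdt$ and $\delta=2D_m(T)+C_u\varepsilon^2$. Thus
$$\mathbb E\,\mathcal E(v_m-P_mu)^2\le C_u\big(D_m(T)+\varepsilon^2\big)^2 .$$

Here $D_m(T)\to0$ by (10), and $P_mu\to u$ in $X$ by (9). Along a subsequence, $v_m\to v^\varepsilon$ in law in $X$. This holds by construction if $d=3$, and by (11) if $d=2$. Since $\mathcal E$ is lower semicontinuous on $X$, Fatou's lemma for laws gives
$$\mathbb E\,\mathcal E(v^\varepsilon-u)^2\le C_u\,\varepsilon^4 .\qquad ∎$$
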